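# Minimax rates for the entropy of high-dimensional Gaussian graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the log-determinant of a Gaussian covariance matrix, or equivalently the differential entropy, can be estimated from $n$ observations in dimension $p$. The covariance and precision matrices are assumed to have bounded absolute row sums, and the precision matrix to have capped-$\ell_1$ row sparsity $s$. For all $n$, $p$ and $s$, the minimax root mean squared error is of order
$$\sqrt{\frac pn}+\frac pn+\frac{p\,\min\{s^{4/3},\,n^{2/3},\,p^{1/2}\}}{n^{3/2}},$$
up to a factor $n^{\delta}(\log p)^{C_\delta}$ in the last term, for every $\delta>0$. In particular, with no sparsity assumption, the entropy per variable of a large diagonally dominant model has minimax rate $n^{-5/6+o(1)}$. A one-step bias correction gives the exponent $1/2$. The upper bound rests on a partial third-order correction and a trace inequality for random matrices that are hard to predict from short messages.

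## 1 Introduction

This paper is concerned with the entropy of a Gaussian vector whose dimension $p$ may be much larger than the number of observations $n$. The data form an $n\times p$ matrix $\mathbf X$ with independent $\mathcal N(0,\Sigma)$ rows, and $\Theta:=\Sigma^{-1}$ is the precision matrix. The differential entropy of a row is $\frac p2\log(2\pi e)+\frac12\psi$, where
$$\psi:=\log\det\Sigma .$$

This functional enters Kullback–Leibler divergences, mutual informations and quadratic discriminant rules. It also determines the smallest expected logarithmic loss that any model can attain, so it is the benchmark for a fitted graphical model.

When $p>n$ the sample covariance matrix is singular, and one has to exploit structure in $\Theta$. Optimal rates under sparsity are known for the whole matrix and for its single entries. Our aim is the optimal rate for $\psi$. Since $\psi$ is typically of order $p$, the results are best read as statements about the entropy per variable.

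### 1.1 Overview of related work

The closest work is Cai, Liang and Zhou (2015). They show that the centred sample log-determinant attains the minimax rate $\sqrt{p/n}$ when $p/n$ stays bounded below one. They also ask what structural assumptions can achieve when $p>n$. They prove that the lower bound $\sqrt{p/n}$ persists even for multiples of the identity, so $\psi$ itself cannot be estimated consistently. To our knowledge, the minimax rate in this regime has remained unknown.

Estimators of sparse precision matrices were developed by Meinshausen and Bühlmann (2006), Ravikumar et al. (2011) and Cai, Liu and Luo (2011), among others. Optimal rates in matrix norms are surveyed by Cai, Ren and Zhou (2016). For a single entry the optimal rate is $n^{-1/2}+s\log p/n$ (Ren et al., 2015). It is also attained by a one-step correction of the nodewise Lasso (Janková and van de Geer, 2017). Fan, Rigollet and Wang (2015) treat quadratic and $\ell_r$ functionals of sparse correlation matrices.

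Corrections of higher order are classical in nonparametric statistics (Bickel and Ritov, 1988; Kerkyacharian and Picard, 1996; Robins et al., 2008). Koltchinskii and Zhilova (2021) use bias reduction for smooth functionals in normal models whose dimension is smaller than $n$.

### 1.2 Contributions and outline

We prove upper and lower bounds that hold for all $n$, $p$ and $s$, and that match up to the factor stated in the abstract. The rate contains a third-order term. It is caused by small groups of weakly correlated variables whose location cannot be recovered. For very sparse models this term is negligible, and we show that a second-order estimator based on convex programs is then optimal up to constants.

Section 2 constructs the estimator and Section 3 states the results. Section 4 compares them with earlier bounds and credits the techniques. Section 5 lists what remains open. All proofs are in the Supplementary material.

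*Notation.* For a matrix $A$, the norms $\|A\|_\infty$ and $\|A\|_1$ are entrywise. The Frobenius, operator and Schatten-4 norms are $\|A\|_F$, $\|A\|_{\rm op}$ and $\|A\|_{S_4}$. We write $\|A\|_{\rm rc}$ for the largest $\ell_1$-norm of a row or column. This norm is submultiplicative and dominates $\|A\|_{\rm op}$. Further, $|A|$ is the entrywise absolute value, $A\circ B$ is the entrywise product, $\langle A,B\rangle=\operatorname{tr}(A^TB)$, and $1_T$ is the indicator matrix of $T\subset\{1,\dots,p\}^2$. We put $\lambda=\sqrt{\log p/n}$ and $\ell=\log(ep)$. Constants $C,c$ may change between occurrences and depend only on the parameters $M$ and $\delta$ below.

## 2 De-biased log-determinant

If $p\le n/2$ we use the centred sample log-determinant, so let $p>n/2$. Let $\tilde\Theta$ be an initial estimator, and suppose that $\Theta$ and $\tilde\Theta$ have eigenvalues in $[1/M,M]$. The matrix $\Gamma:=\tilde\Theta\Sigma-I$ then has real eigenvalues in $[M^{-2}-1,M^2-1]$. Hence
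$$\psi=-\log\det\tilde\Theta+\operatorname{tr}\Gamma-\tfrac12\operatorname{tr}\Gamma^2+\tfrac13\operatorname{tr}\Gamma^3+{\rm rem},\qquad |{\rm rem}|\le C\operatorname{tr}\Gamma^4\le C\|\Gamma\|_{S_4}^4. \tag{1}$$

If $\hat\Sigma_k$ is a sample covariance matrix from fresh observations, then $\hat\Gamma_k:=\tilde\Theta\hat\Sigma_k-I$ is unbiased for $\Gamma$. Up to transposition, this is the residual that Janková and van de Geer (2017) use to remove the bias of single entries. Products of independent copies estimate the first two traces in (1) with errors $\sqrt{p/n}$ and $p/n$. For the third trace the error is $(p/n)^{3/2}$, which is too large when $p\gg n$. We therefore estimate only part of $\operatorname{tr}\Gamma^3$, and choose that part so that the rest is small.

Put $d:=2\min(s,\sqrt n)$ and
$$N_0(A):=\max\{\|A\|_\infty,\ \|A\|_{\rm rc}/d\},\qquad \mathcal B:=\{A\in\mathbb R^{p\times p}:N_0(A)\le1\}.$$
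Let $\omega$ be the finitely supported probability distribution on $\mathcal B$ given by Lemma 1 below. It does not depend on the data. With ${\rm pen}(B):=\|B\|_F^2+\log(1/\omega(B))+p$, define the seminorms
$$N_1(A):=\max_{B:\,\omega(B)>0}\frac{|\langle A,B\rangle|}{{\rm pen}(B)},\qquad N_2(A):=\max_{B:\,\omega(B)>0}\left(\frac{\langle A\circ A,|B|\rangle}{{\rm pen}(B)}\right)^{1/2}.$$

Let $r_0:=\lceil\log_2d\rceil$. We form four subsamples of size $\lfloor n/5\rfloor$, with sample covariance matrices $\hat\Sigma_0,\dots,\hat\Sigma_3$. The remaining observations are divided evenly into $2r_0+1$ auxiliary subsamples.

**Step 1 (initial estimator).** Let $\tilde\Theta$ minimize
$$\max\{\|\hat\Sigma_0-\Omega^{-1}\|_\infty,\ N_1(\hat\Sigma_0-\Omega^{-1})\}$$
over $\Omega$ in the compact parameter set $\mathcal G(s)$ of Section 3. Put $\Lambda:=C_0\ell^2$, with $C_0$ sufficiently large in terms of $M$. Every other subsample yields a matrix $Y=\sqrt n(\tilde\Theta\hat\Sigma-I)/\Lambda$, which is unbiased for $\sqrt n\,\Gamma/\Lambda$.

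**Step 2 (selection of entries).** For each level $t\in\{1,2^{-1},\dots,2^{-r_0}\}$, let $\mathcal T_t$ be the family of subsets of $\{1,\dots,p\}^2$ with at most $d/t$ elements in every row and column. For $T,T'\in\mathcal T_t$, define $T\vee T'\in\mathcal T_t$ from $T\cup T'$ by deleting first the rows, and then the columns, that have more than $d/t$ elements.

Let $\omega_t^0$ be the law of $T_t(B):=\{(i,j):t\le|B_{ij}|<2t\}$ for $B\sim\omega$. By Brouwer's fixed point theorem there is a distribution $\omega_t$ on $\mathcal T_t$ such that
$$\omega_t=\tfrac12\omega_t^0+\tfrac12{\rm Law}(T\vee T'),\qquad T,T'\text{ independent with law }\omega_t. \tag{2}$$
On its support put $c_t(T):=t^2|T|+\log(2/\omega_t(T))$.

Start from $S_0=\emptyset$. In round $r=0,\dots,r_0-1$, take $Y,Y'$ from two unused auxiliary subsamples and set
$$\hat G_r:=Y\circ Y'\circ1_{S_r^c},\qquad \hat T_{r,t}\in\arg\max_T\{t\langle\hat G_r,1_T\rangle-(2r+2)c_t(T)\},\qquad S_{r+1}:=S_r\cup\bigcup_t\hat T_{r,t}.$$
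The output is $S:=S_{r_0}$.

**Step 3 (centring).** With $Y$ from the last auxiliary subsample, let $\hat A$ minimize
$$\max\{N_0(A'),\ N_2(A'),\ N_1(Y\circ1_{S^c}-A')\}$$
over $A'\in\mathbb R^{p\times p}$. If $\sqrt p\le d^{4/3}$, skip Steps 2 and 3 and put $S=\{1,\dots,p\}^2$ and $\hat A=0$.

**Step 4 (correction).** For $k=1,2,3$ let $Y_k:=\sqrt n\,\hat\Gamma_k/\Lambda$ and $R_k:=Y_k\circ1_{S^c}-\hat A$. Define
$$\hat\psi:=-\log\det\tilde\Theta+\operatorname{tr}\hat\Gamma_1-\tfrac12\operatorname{tr}(\hat\Gamma_1\hat\Gamma_2)+\frac{\Lambda^3}{3n^{3/2}}\big\{\operatorname{tr}(Y_1Y_2Y_3)-\operatorname{tr}(R_1R_2R_3)\big\}, \tag{3}$$
truncated to $[-p\log M,\ p\log M]$.

## 3 Theoretical results

Fix $M>1$, and let $n\ge1$, $p\ge2$ and $s\ge1$. We use two conditions.

**A1** (Summability). $\Theta$ is positive definite, $\|\Theta\|_{\rm rc}\le M$ and $\|\Theta^{-1}\|_{\rm rc}\le M$.

**A2** (Sparsity). $\max_j\sum_{i\ne j}\min\{1,|\Theta_{ij}|/\lambda\}\le s$.

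The two norms in A1 are those used by Cai, Liu and Luo (2011) and by Ravikumar et al. (2011). Condition A1 places the eigenvalues of $\Theta$ in $[1/M,M]$. It holds for diagonally dominant models $\|\Theta-I\|_{\rm rc}\le\gamma<1$, with $M=1/(1-\gamma)$.

Condition A2 is the capped-$\ell_1$ sparsity of Ren et al. (2015), applied off the diagonal. It holds when the graph has maximum degree at most $s$. It is no restriction at all when $s\ge M/\lambda$.

Let $\mathcal G(s)$ be the set of matrices satisfying A1 and A2, and put
$$\mathcal R:=\inf_{\hat\psi}\sup_{\Theta\in\mathcal G(s)}\big(\mathbb E(\hat\psi-\psi)^2\big)^{1/2},\qquad b_*:=\min\{s^{4/3},n^{2/3},p^{1/2}\}.$$

The following deterministic lemma controls the remainder in (1) and the part of the cubic term that (3) leaves out.

**Lemma 1.** *Let $\delta>0$, let $2\le d\le p$, and let $p$ exceed a universal constant. There is a finitely supported distribution $\omega$ on $\mathcal B$ such that, for every $A\in\mathbb R^{p\times p}$,*
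$$\|A\|_{S_4}^4\le C\ell^3pd^2\max_{i\in\{0,1\}}N_i(A)^4,\qquad |\operatorname{tr}A^3|\le C\ell^Cp\,d^{4/3+\delta}\max_{i\in\{0,1,2\}}N_i(A)^3 .$$

### 3.1 Rates of convergence

**Theorem 1** (Upper bound). *For every $\delta>0$ there is $C=C(M,\delta)$ such that, for all $n,p,s$,*
$$\mathcal R\le C\left\{\sqrt{\frac pn}+\frac pn+\ell^C\,b_*^{\delta}\,\frac{p\,b_*}{n^{3/2}}\right\}.$$

**Theorem 2** (Lower bound). *There is $c=c(M)>0$ such that, for all $n,p,s$,*
$$\mathcal R\ge c\left\{\sqrt{\frac pn}+\frac pn+\frac{p\,b_*}{n^{3/2}}\right\}.$$

Since $b_*\le n^{2/3}$ and $\delta$ is arbitrary, the theorems give three regimes for the entropy per variable.

**Corollary 1.** *Let $n\to\infty$ with $p\ge n^{4/3}$ and $\log p=n^{o(1)}$, and fix $\epsilon>0$. Then*

| Sparsity | Order of $\mathcal R/p$ |
|---|---|
| $s\le n^{3/8-\epsilon}$ | $1/n$, up to constants |
| $n^{3/8}\le s\le n^{1/2}$ | $s^{4/3}\,n^{-3/2+o(1)}$ |
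| $s\ge n^{1/2}$, or A1 alone | $n^{-5/6+o(1)}$ |

The matrices used to prove Theorem 2 can be taken within any fixed $\|\cdot\|_{\rm rc}$-distance of $I$. So $n^{-5/6+o(1)}$ is also the minimax rate over $\{\|\Theta-I\|_{\rm rc}\le\gamma\}$, for each $\gamma\in(0,1)$.

That construction also explains the three entries of $b_*$. It uses hidden blocks of size $b$, with correlations of size about $n^{-1/2}b^{-1/4}$ arranged in a pattern of rank $\sqrt b$. Reversing all signs changes $\psi/p$ by about $b/n^{3/2}$. The absolute row sums are about $b^{3/4}/\sqrt n$, so A2 permits $b\lesssim s^{4/3}$ and A1 permits $b\lesssim n^{2/3}$. The reversal is undetectable as long as $b\lesssim\sqrt p$.

### 3.2 A second-order estimator based on the nodewise Lasso

The estimator (3) is not computationally efficient. For very sparse graphs a simpler estimator suffices, and A1 can be weakened. Let $\mathcal G_0(s)$ consist of the precision matrices with eigenvalues in $[1/M,M]$ and at most $s$ non-zero off-diagonal entries per row.

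Let $\hat\Theta$ be the nodewise Lasso on the first subsample, with tuning parameters a sufficiently large constant multiple of $\lambda$. Let $\tilde\Theta$ minimize
$$\max_j\max\{\|\Omega_j-\hat\Theta_j\|_1/\sqrt s,\ \|\Omega_j-\hat\Theta_j\|_2\}$$
over symmetric $\Omega$ with eigenvalues in $[1/M,M]$, where the subscript $j$ denotes a column. This is a convex program. Let $\hat\psi_2$ be (3) with this $\tilde\Theta$ and without the last term.

**Theorem 3.** *Suppose that $p>n/2$, $s^4\log^3p\le n$ and $n\ge n_0(M)$. Then the root mean squared error of $\hat\psi_2$ over $\mathcal G_0(s)$ is at most $Cp/n$. This is minimax optimal up to constants.*

## 4 Further comparison to previous work

For $p>n$, Theorem 2 improves the lower bound $\sqrt{p/n}$ of Cai, Liang and Zhou (2015). The term $p/n$ agrees with the boundary for testing $\Sigma=I$ in squared Frobenius norm (Cai and Ma, 2013). We know of no earlier counterpart of the third term.

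On the upper side, existing theory gives the one-step estimator $-\log\det\tilde\Theta+\operatorname{tr}\hat\Gamma_1$. Its bias is of order $\|\tilde\Theta-\Theta\|_F^2$, for which the known rate is $ps\log p/n$. Theorems 1 and 3 remove the entire factor $s\log p$ for sparse graphs. Under A1 alone, Theorem 1 improves the exponent of $n$ from $1/2$ to $5/6$.

Several tools in the proofs are borrowed:

- Steps 1 and 3 are minimum distance estimators in the sense of Yatracos (1985).
- Lemma 2 uses random rounding as in Achlioptas and McSherry (2007).
- Lemma 3 is an energy increment argument of the kind used for regularity lemmas (Frieze and Kannan, 1999; Tao, 2006).
- Lemma 4 approximates a matrix product by sampling (Drineas, Kannan and Mahoney, 2006). The idea of controlling a triangle count through a short description of its gradient is due to Chatterjee and Dembo (2016).
- Signed triangles are known to govern the detection of Gram structure (Bubeck et al., 2016). Shuffled samples and tests between two planted models are studied, for different questions, by Han and Niles-Weed (2024) and Skeja et al. (2026).

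## 5 Conclusions

We have determined the minimax rate for the Gaussian entropy over $\mathcal G(s)$, up to a factor $b_*^\delta\ell^C$ in its third term. Our results leave open the following points.

- Under A1 with maximum degree $s$ in place of A2, Theorem 1 still applies. The proof of Theorem 2 then gives $\min\{s,n^{2/3},\sqrt p\}$ in place of $b_*$. The exponents match for $s\le n^{3/8}$ and for $s\ge\min\{n^{2/3},\sqrt p\}$, but not in between.
- Outside the range of Theorem 3, we do not know whether A1 can be replaced by a bound on the eigenvalues.
- We do not know whether the rate of Theorem 1 can be attained in polynomial time.

# Supplementary material

Section 6 proves the trace inequality behind Lemma 1. Section 7 proves the results of Section 3. The standard facts (F1)–(F4) are listed in Appendix A.

## 6 Preliminary results: A trace inequality for random matrices

In this section $2\le d\le p$. All random variables take finitely many values, and probability spaces are enlarged when needed. We write $H$ for Shannon entropy in nats. For a random $p\times p$ matrix $A$, define
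$$[A]^2:=\sup_W\frac{\mathbb E\|\mathbb E(A\mid W)\|_F^2}{H(W)+p},$$
where $W$ ranges over all random variables coupled with $A$. Thus $[A]$ is small when no short message predicts much of $A$. This quantity has three basic properties.

(a) It is a seminorm, and $[A]^2\le\mathbb E\|A\|_F^2/p$.

(b) If $|A|\le A'$ entrywise, then $[A]\le[A']$.

(c) If $\bar A$ is a conditional expectation of $A$, then $[\bar A]\le[A]$.

Properties (a) and (b) are immediate. For (c), take any $W$ coupled with $\bar A$ and make it conditionally independent of $A$ given $\bar A$. Then $\mathbb E(\bar A\mid W)=\mathbb E(A\mid W)$.

For $1\le\theta\le\kappa$, let $\mathcal C(\theta,\kappa)$ be the class of $\mathcal B$-valued random matrices with $[A]\le\theta$ and $[\,|A|\,]\le\kappa$. By (a)–(c), it is convex, symmetric and closed under conditional expectations. We say that $A$ has *type* $(h,L)$ if $\|A\|_\infty\le h$ almost surely and $\mathbb E\|A\|_1\le L$. In that case $\mathbb E\|A\|_F^2\le hL$. Conditional expectations preserve the type.

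**Lemma 2.** *If $A$ is $\mathcal B$-valued and $[A]\le\theta$ with $\theta\ge1$, then $\mathbb E\|A\|_{S_4}^4\le C\ell^3\theta^2pd^2$.*

*Proof.* Fix $t\in[\sqrt d,d]$ and put $h=t^2/(C_1d\ell)$, with $C_1$ large. Given $a\in\mathcal B$, round its entries independently and without bias to neighbouring points of $h\mathbb Z$. The errors are bounded by $h$ and have variances at most $h|a_{ij}|$. The rounded matrix has expected $\ell_1$-norm $\|a\|_1\le pd$. By (F2) and Markov's inequality, some outcome $a'$ satisfies
$$\|a-a'\|_{\rm op}\le t,\qquad\|a'\|_1\le2pd .$$
Fix one such outcome for every $a$, and let $W$ be the outcome assigned to $A$. It takes at most $(2p^2+1)^{2pd/h}$ values, so $H(W)\le C\ell^2pd^2/t^2$.

The matrix $\bar A=\mathbb E(A\mid W)$ satisfies $\|A-\bar A\|_{\rm op}\le2t$. Let $\nu_t$ be the number of singular values of $A$ that are at least $3t$. Weyl's inequality gives $t^2\nu_t\le\|\bar A\|_F^2$, and therefore
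$$t^4\,\mathbb E\nu_t\le\theta^2t^2(H(W)+p)\le C\ell^2\theta^2pd^2 .$$
All singular values are at most $d$. Hence $\|A\|_{S_4}^4\le81pd^2+\sum_t(6t)^4\nu_t$, where the sum runs over the $O(\ell)$ values $t=2^j\sqrt d\le d$, $j\ge0$. ∎

The next lemma separates large entries from small ones without leaving the class.

**Lemma 3.** *Let $A\in\mathcal C(\theta,\kappa)$ have type $(h,L)$ and satisfy $\mathbb E\|A\|_F^2\le m$. For every $u>0$ we can write*
$$A=4\lceil\ell\rceil(A'+A'')+A''',\qquad A',A'',A'''\in\mathcal C(\theta,\kappa),$$
*where $A'$ has type $(u,L)$, $A''$ has type $(h,m/u)$, and $\mathbb E\|A'''\|_F^2\le3\theta^2p$.*

*Proof.* Let $P$ keep the entries of $A$ that exceed $u$ in absolute value, and put $Q=A-P$. Then $\mathbb E\|P\|_1\le m/u$. Choose $W$ that maximizes
$$\mathbb E\|\mathbb E(P\mid W)\|_F^2-4\theta^2H(W)$$
to within $\theta^2p$. The supremum is non-negative, so $4\theta^2H(W)\le\mathbb E\|A\|_F^2+\theta^2p$. Hence $A^+:=\mathbb E(A\mid W)$ satisfies
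$$\mathbb E\|A^+\|_F^2\le\tfrac14\mathbb E\|A\|_F^2+\tfrac54\theta^2p. \tag{4}$$

For any $W'$, comparing $W$ with $(W,W')$ gives
$$\mathbb E\|\mathbb E(P\mid W,W')-\mathbb E(P\mid W)\|_F^2\le4\theta^2H(W')+\theta^2p .$$
By Jensen's inequality, $P^\circ:=P-\mathbb E(P\mid W)$ therefore has $[P^\circ]\le2\theta$. The matrix $Q^\circ:=Q-\mathbb E(Q\mid W)$ equals $A-A^+-P^\circ$, so $[Q^\circ]\le4\theta$. Both $|P^\circ|$ and $|Q^\circ|$ are at most $|A|+\mathbb E(|A|\mid W)$. Thus $Q^\circ/4$ and $P^\circ/4$ lie in $\mathcal C(\theta,\kappa)$, and they have types $(u,L)$ and $(h,m/u)$.

We have $A=Q^\circ+P^\circ+A^+$, and $A^+$ satisfies the hypotheses of the lemma. Perform this step $\lceil\ell\rceil$ times, each time on the last remainder. Let $A'$ and $A''$ be the averages of the matrices $Q^\circ/4$ and $P^\circ/4$ obtained. By (4) and $\mathbb E\|A\|_F^2\le p^2$, the final remainder $A'''$ has $\mathbb E\|A'''\|_F^2\le3\theta^2p$. ∎

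**Lemma 4.** *Let $\delta>0$ and $\kappa\ge1$. For $A_1,A_2,A_3\in\mathcal C(1,\kappa)$ with any joint distribution,*
$$|\mathbb E\operatorname{tr}(A_1A_2A_3)|\le C\ell^Cd^{\delta}\,\kappa\,pd .$$
*In particular, if $A$ is $\mathcal B$-valued with $[A]\le1$ and $[A\circ A]\le1$, then $|\mathbb E\operatorname{tr}A^3|\le C\ell^Cp\,d^{4/3+\delta}$.*

*Proof.* Let $\mathcal U<\infty$ be the supremum of $\mathbb E\operatorname{tr}(|A_1||A_2||A_3|)$ over all triples in $\mathcal C(\kappa,\kappa)$. Fix $\theta\in[1,\kappa]$ and put
$$\eta:=d^{-\delta/2},\qquad \mathcal E:=\ell^2\eta^{-1}\big(\theta\sqrt{pd\,\mathcal U}+\theta^2pd\big).$$
We first show that every triple in $\mathcal C(\theta,\kappa)$ satisfies
$$|\mathbb E\operatorname{tr}(A_1A_2A_3)|\le C\ell^C\mathcal E. \tag{5}$$
Assign to $A_i$ a type $(h_i,L_i)$ with $h_i\le1$ and $L_i\le pd$. Initially all three types are $(1,pd)$.

*Terminal case.* Hölder's inequality and Lemma 2 give
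$$|\mathbb E\operatorname{tr}(A_1A_2A_3)|\le C\ell^{3/2}\theta d\sqrt p\,\min_i\big(\mathbb E\|A_i\|_F^2\big)^{1/2}. \tag{6}$$
If $h_iL_i\le\theta^2p/\eta$ for some $i$, the right side is at most $C\mathcal E$.

*Replacing one factor.* Suppose that $h_iL_i>\theta^2p/\eta$ for all $i$. By cyclicity of the trace, assume $h_3\ge h_1,h_2$. Put
$$w:=\frac{\theta^2\ell\,pd}{\eta L_3}\in[1,\ell d],\qquad \pi:=\frac{h_1h_2}{w}\le1 .$$
Select each index $j\le p$ independently with probability $\pi$. For each selected $j$, round the entries in column $j$ of $A_1$ to $\{0,\pm h_1\}$, and those in row $j$ of $A_2$ to $\{0,\pm h_2\}$. The roundings are independent, unbiased and never reverse a sign. Set all other entries to zero. Call the resulting pair $W=(\hat A_1,\hat A_2)$.

The expected number $k$ of non-zero entries of $W$ satisfies
$$k\le\pi\Big(\frac{L_1}{h_1}+\frac{L_2}{h_2}\Big)\le\frac{(h_1+h_2)pd}{w}\le\frac{2\eta h_3L_3}{\theta^2\ell}.$$
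An entry that is non-zero with probability $q$ has entropy at most $q\log(1/q)+2q\le2\ell q+p^{-2}$. So $H(W)\le2\ell k+2$, and $\bar A_3:=\mathbb E(A_3\mid W)$ satisfies
$$\mathbb E\|\bar A_3\|_F^2\le\theta^2(H(W)+p)\le6\eta h_3L_3. \tag{7}$$

Let $F=A_1A_2$ and $\hat F=\hat A_1\hat A_2/\pi$. Given $(A_1,A_2,A_3)$, the matrix $\hat F$ has mean $F$. It is also a function of $W$. Therefore
$$\mathbb E\operatorname{tr}(FA_3)=\mathbb E\operatorname{tr}(\hat FA_3)=\mathbb E\operatorname{tr}(\hat F\bar A_3).$$

Given the triple, $\hat F_{ik}$ is a sum of $p$ independent terms bounded by $w$. Its variance is at most $w(|A_1||A_2|)_{ik}$. By Bernstein's inequality, with probability at least $1-p^{-5}$,
$$|\hat F_{ik}-F_{ik}|\le C\ell\Big(\sqrt{w(|A_1||A_2|)_{ik}}+w\Big)\quad\text{for all }i,k .$$
On the exceptional event we use $|\operatorname{tr}((\hat F-F)\bar A_3)|\le pd(pw+d)\le2\ell p^4$. Since $\bar A_3\in\mathcal C(\theta,\kappa)$ and $\mathbb E\|\bar A_3\|_1\le L_3$, the Cauchy–Schwarz inequality yields
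$$|\mathbb E\operatorname{tr}(A_1A_2A_3)-\mathbb E\operatorname{tr}(A_1A_2\bar A_3)|\le C\ell\big(\sqrt{wL_3\,\mathcal U}+wL_3\big)+C\le C\mathcal E. \tag{8}$$

*Iteration.* Apply Lemma 3 to $\bar A_3$, with $m$ from (7) and $u=\sqrt\eta\,h_3$. Then $A'$ has type $(\sqrt\eta\,h_3,L_3)$ and $A''/6$ has type $(h_3,\sqrt\eta\,L_3)$. The contribution of $A'''$ is at most $C\mathcal E$ by (6). Together with (8),
$$|\mathbb E\operatorname{tr}(A_1A_2A_3)|\le C\mathcal E+C\ell\max_{B\in\{A',\,A''/6\}}|\mathbb E\operatorname{tr}(A_1A_2B)| .$$
In both new triples the product $\prod_ih_iL_i$ has dropped by the factor $\sqrt\eta=d^{-\delta/4}$. The product starts at $(pd)^3$, and the terminal case applies once it is at most $p^3$. This takes at most $\lceil12/\delta\rceil$ steps, which proves (5).

*Bounding $\mathcal U$.* Write (5) as
$$|\mathbb E\operatorname{tr}(A_1A_2A_3)|\le K\big(\theta\sqrt{pd\,\mathcal U}+\theta^2pd\big),\qquad K=C\ell^Cd^{\delta/2}\ge1 .$$
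The class $\mathcal C(\kappa,\kappa)$ is closed under $A\mapsto|A|$. Taking $\theta=\kappa$ therefore gives $\mathcal U\le K(\kappa\sqrt{pd\,\mathcal U}+\kappa^2pd)$, and so $\mathcal U\le4K^2\kappa^2pd$. Taking $\theta=1$ now gives the bound $3K^2\kappa pd$, which is the first claim.

For the second claim, write
$$|A|\le d^{1/3}A\circ A+Q,$$
where $Q$ keeps the entries of $|A|$ that are at most $d^{-1/3}$. Then $\|Q\|_F^2\le pd^{2/3}$, so $[Q]\le d^{1/3}$ by (a). Thus $A\in\mathcal C(1,2d^{1/3})$. ∎

## 7 Proofs for Section 3

*Proof of Lemma 1.* Let $\mathcal B'$ be the set of matrices in $\mathcal B$ with entries in $p^{-10}\mathbb Z$, so that $\log|\mathcal B'|\le Cp^2\ell$. Let $K_4\ge1$ be the bound of Lemma 2 with $\theta=1$, and let $K_3\ge1$ be the second bound of Lemma 4. Put
$$\mathcal A_4=\{a\in\mathcal B':\|a\|_{S_4}^4>K_4\},\qquad\mathcal A_3=\{a\in\mathcal B':\operatorname{tr}a^3>K_3\}.$$

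Let $A$ be uniform on a non-empty subset of one of these sets. By Lemmas 2 and 4 we have $[P]>1$, where $P=A$ in the case of $\mathcal A_4$, and $P$ is one of $A$ and $A\circ A$ in the case of $\mathcal A_3$. Hence some $\mathcal B$-valued matrix $B=\mathbb E(P\mid W)$, with law $\nu$, satisfies $\mathbb E\langle P,B\rangle=\mathbb E\|B\|_F^2>H(B)+p$. In other words,
$$\xi:=2\langle P,B\rangle-\|B\|_F^2-\log(1/\nu(B))$$
has mean greater than $p$. Since $\xi\le2pd$, we get $\mathbb P(\xi\ge p/2)\ge1/(4d)$. So at least a fraction $1/(4d)$ of the elements of the subset satisfy $\xi\ge p/2$ for some $B$ in the support of $\nu$.

Remove these elements and repeat. Both sets are exhausted after at most $Cp^3\ell$ steps. Let $\omega$ be the average of all the distributions $\nu$ obtained, or a point mass if there are none. For large $p$ we have $\log(1/\omega(B))\le\log(1/\nu(B))+p/4$. Each removed element therefore has a matrix $B$ with $2\langle P,B\rangle\ge{\rm pen}(B)/4$. It follows that
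$$N_1\ge1/8\ \text{ on }\mathcal A_4,\qquad\max(N_1,N_2)\ge1/8\ \text{ on }\mathcal A_3 .$$

Now let $A\neq0$ be deterministic. By homogeneity, assume that the maximum of seminorms in the claimed inequality equals $1/10$. Round the entries of $A$ towards zero to obtain an element of $\mathcal B'$. This does not increase $N_2$, and it changes $N_1$ by at most $p^{-9}$. So the rounded matrix lies outside the relevant set $\mathcal A_4$ or $\mathcal A_3$. The rounding changes $\|A\|_{S_4}$ and $\operatorname{tr}A^3$ by at most one. Applying this to $A$ and $-A$ proves the lemma. ∎

### 7.1 Proofs for Section 3.1

*Proof of Theorem 1.* For $p\le n/2$, the difference $\log\det\hat\Sigma-\psi$ is distributed as a sum of independent variables $\log(\chi^2_{n-k+1}/n)$, $k\le p$. After centring, its second moment is at most $Cp/n$ (Cai, Liang and Zhou, 2015, Theorem 2). For bounded $n$, the estimator $0$ has error at most $p\log M\le Cp/n$. So let $n$ be large and $p>n/2$. Then $2\le d\le p$ and $d^2\le8p$, and every subsample has size at least $n/(C\ell)$.

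*Step 1.* We apply (F1) twice: with $x=13\ell$ to each entry, and with $x=\log(1/\omega(B))+p$ to each $B$ in the support of $\omega$. Note that $\|B\|_{\rm op}\le d\le2\sqrt n$. With probability at least $1-Cp^{-10}$, both $\|\hat\Sigma_0-\Sigma\|_\infty$ and $N_1(\hat\Sigma_0-\Sigma)$ are at most $C\ell^2/\sqrt n$. Since $\Theta$ is feasible, $V:=\sqrt n(\Sigma-\tilde\Theta^{-1})$ then satisfies
$$\|V\|_\infty\le C\ell^2,\qquad N_1(V)\le C\ell^2 .$$

The matrix $D:=\tilde\Theta-\Theta$ equals $\tilde\Theta V\Theta/\sqrt n$. By A1, $\|D\|_\infty\le\epsilon_0:=C\ell^2/\sqrt n$, and we may assume $\epsilon_0\ge\lambda$. Hence
$$|D_{ij}|\le\epsilon_0\big(\min\{1,|\Theta_{ij}|/\lambda\}+\min\{1,|\tilde\Theta_{ij}|/\lambda\}\big).$$
By A1 and A2, $\|D\|_{\rm rc}\le\min\{(2s+1)\epsilon_0,2M\}\le C\ell^2d/\sqrt n$. Since $V=\sqrt n\,\tilde\Theta^{-1}D\Sigma$, condition A1 gives $N_0(V)\le C\ell^2$. Now $\Gamma=\tilde\Theta V/\sqrt n$, so Lemma 1 and the choice of $\Lambda$ yield
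$$\|\Gamma\|_{S_4}^4\le C\ell^Cpd^2/n^2,\qquad A:=\sqrt n\,\Gamma/\Lambda\in\mathcal B. \tag{9}$$

We condition on such a $\tilde\Theta$. Every other subsample gives $Y=A+Z$, with independent centred matrices $Z$. For $C_0$ large, (F1) shows that $\operatorname{var}\langle Z,B\rangle\le\|B\|_F^2$ for all $B$, that $\mathbb P(\|Z\|_\infty>1)\le p^{-10}$, and that
$$\mathbb P\Big(|\langle Z,B\rangle|>\tfrac15(\|B\|_F^2+x)\Big)\le2e^{-x}\quad\text{whenever }\|B\|_{\rm rc}\le2d. \tag{10}$$

*Step 2.* Suppose that $\sqrt p>d^{4/3}$. Put $G=A\circ A\in\mathcal B$ and $G_r=G\circ1_{S_r^c}$. Fix a level $t$. For $\vartheta\ge1$ define
$$f_\vartheta(G',T):=t\langle G',1_T\rangle-\vartheta c_t(T),\qquad\Phi_\vartheta(G'):=\max_Tf_\vartheta(G',T),$$
where $T$ ranges over the support of $\omega_t$. The function $\Phi_\vartheta(G')$ decreases in $\vartheta$ and increases in the entries of $G'$. For $0\le G'\le G$ we claim that
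$$f_\vartheta(G',T\vee T')\ge f_\vartheta(G',T)+f_\vartheta(G'\circ1_{T^c},T'). \tag{11}$$
Indeed, (2) gives $\omega_t(T\vee T')\ge\omega_t(T)\omega_t(T')/2$, so the logarithmic part of $c_t$ is subadditive. The remaining part of $f_\vartheta$ satisfies (11) with $T\cup T'$ in place of $T\vee T'$. A row or column with $k>d/t$ elements contributes at most $td-t^2k<0$ to that part, so deleting it increases the value.

In round $r$,
$$\hat G_r-G_r=(A\circ Z+Y\circ Z')\circ1_{S_r^c}.$$
Condition on the earlier rounds. Apply (10) to $Z$ with $B=tA\circ1_{T\setminus S_r}$. Then, given $Z$ with $\|Z\|_\infty\le1$, apply it to $Z'$ with $B=tY\circ1_{T\setminus S_r}$. These two matrices have $\|B\|_{\rm rc}\le2d$, and their squared Frobenius norms are at most $t^2|T|$ and $4t^2|T|$. Take $x=\log(1/\omega_t(T))+p$. Outside an event of probability $Cp^{-9}$, for all $r$, $t$ and $T$,
$$t\,|\langle\hat G_r-G_r,1_T\rangle|\le c_t(T)+p .$$

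The definition of $\hat T_{r,t}$ now gives $f_{2r+1}(G_r,\hat T_{r,t})\ge\Phi_{2r+3}(G_r)-2p$. By (11) and monotonicity,
$$\Phi_{2r+1}(G_r)\ge\Phi_{2r+3}(G_r)-2p+\Phi_{2r+1}(G_{r+1})\ge2\Phi_{2r+3}(G_{r+1})-2p .$$
Thus $a_r:=\Phi_{2r+1}(G_r)$ satisfies $a_{r+1}\le a_r/2+p$. Since $a_0\le pd$, we obtain $a_{r_0}\le3p$.

Let $B$ be in the support of $\omega$. By (2), $\omega_t(T_t(B))\ge\omega(B)/2$. The entries of $|B|$ below $1/d$ contribute at most $p$ to $\langle G,|B|\rangle$. Hence
$$\langle G_{r_0},|B|\rangle\le p+2\sum_t\big\{(2r_0+1)\,c_t(T_t(B))+3p\big\}\le C\ell^2\,{\rm pen}(B).$$
Also, each $\hat T_{r,t}$ has at most $pd/t\le2pd^2$ elements. We conclude that
$$N_2(A\circ1_{S^c})\le C\ell,\qquad|S|\le C\ell^2pd^2. \tag{12}$$

*Step 3.* By (10), the last auxiliary subsample has $N_1(Z\circ1_{S^c})\le1$ with probability at least $1-2e^{-p}$. By (12), the candidate $A\circ1_{S^c}$ then has objective value at most $C\ell$. So the matrix $R:=A\circ1_{S^c}-\hat A$ satisfies $N_i(R)\le C\ell$ for $i=0,1,2$. Lemma 1 gives
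$$|\operatorname{tr}R^3|\le C\ell^Cp\,d^{4/3+\delta}\le C\ell^Cp\,b_*^{1+\delta}. \tag{13}$$
If $\sqrt p\le d^{4/3}$, then $R=0$.

*Step 4.* Condition on Steps 1–3. We have $Y_k=A+Z_k$ and $R_k=R+Z_k\circ1_{S^c}$. So the expression in braces in (3) has mean $\operatorname{tr}A^3-\operatorname{tr}R^3$. Expand it into multilinear forms in $Z_1,Z_2,Z_3$. Their sums of squared coefficients are bounded as follows.

- The trilinear form has at most $3p|S|$, because only index cycles that meet $S$ survive.
- Each bilinear form has at most $2p(\|A\|_F^2+\|R\|_F^2)\le C\ell^2p^2d$.
- Each linear form has at most $2(\|A^2\|_F^2+\|R^2\|_F^2)\le C\ell^4pd^3\le C\ell^4p^2d$.

By (F4) and (12), the standard deviation is at most $C\ell^2pd$ if $\sqrt p>d^{4/3}$. Otherwise it is at most $C\ell^2p^{3/2}$. In both cases it is at most $C\ell^2pb_*$. With (13), the last term of (3) estimates $\frac13\operatorname{tr}\Gamma^3$ with root mean squared error at most $C\ell^Cpb_*^{1+\delta}/n^{3/2}$.

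The statistics $\operatorname{tr}\hat\Gamma_1$ and $\operatorname{tr}(\hat\Gamma_1\hat\Gamma_2)$ are unbiased. By (F1), (F4) and $\|\Gamma\|_F^2\le Cp$,
$$\operatorname{var}\operatorname{tr}\hat\Gamma_1\le C\frac pn,\qquad\operatorname{var}\operatorname{tr}(\hat\Gamma_1\hat\Gamma_2)\le C\Big(\frac pn+\frac{p^2}{n^2}\Big). \tag{14}$$
Since $d^2/\sqrt n\le C\min(d^{4/3},\sqrt n)\le Cb_*$, the bound (9) shows that the remainder in (1) is at most $C\ell^Cpb_*/n^{3/2}$. Finally, the exceptional events have probability at most $Cp^{-9}$, and on them the truncated estimator has error at most $2p\log M$. This adds at most $Cp^{-7}$ to the mean squared error. ∎

For the lower bound we need to compare two models that both contain many hidden blocks. Let $\mu$ be the standard Gaussian law on $\mathbb R^n$. Let $Q^+$ and $Q^-$ be exchangeable laws of $b\le p/2$ columns in $\mathbb R^n$, with square integrable densities with respect to $\mu^{\otimes b}$. Let $L_k^\pm$ be the densities of the first $k$ columns, and put $\chi_k:=\|L_k^+-L_k^-\|_{L^2(\mu^{\otimes k})}$.

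With $m=\lfloor p/(2b)\rfloor$, define a law $P^\pm$ on $n\times p$ matrices as follows. Draw $m$ independent blocks from $Q^\pm$, add $p-mb$ independent columns from $\mu$, and permute all columns uniformly at random.

**Lemma 5.** *We have*
$${\rm TV}(P^+,P^-)\le\frac p{4b}\Big(\sum_{k=1}^b(2b^2/p)^k\chi_k^2\Big)^{1/2}.$$

*Proof.* Change the blocks from $Q^-$ to $Q^+$ one at a time. Consider the two laws in which a single block, from $Q^+$ or $Q^-$, occupies a uniformly random subset $J$ of $q=p-(m-1)b\ge p/2$ columns, and the other columns are drawn from $\mu$. Two consecutive laws in the chain arise from this pair by the same operation: append the other $m-1$ blocks and permute. Hence ${\rm TV}(P^+,P^-)$ is at most $m/2$ times the $L^2(\mu^{\otimes q})$-distance of the pair.

Let $J'$ be an independent copy of $J$. Integrating out the columns outside $J\cap J'$ shows that the squared distance equals $\sum_k\mathbb P(|J\cap J'|=k)\chi_k^2$. Finally, $\mathbb P(|J\cap J'|=k)\le\binom bk(b/q)^k\le(2b^2/p)^k$. ∎

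*Proof of Theorem 2.* We use the following form of Le Cam's method. Suppose that two priors on $\mathcal G(s)$ give laws of $\mathbf X$ within total variation distance $1/4$. Suppose also that the prior means of $\psi$ differ by $g$, and that both prior standard deviations are at most $g/12$. Under one of the priors, any estimator misses the prior mean by $g/2$ with probability at least $3/8$. Chebyshev's inequality then gives $\mathcal R\ge g/8$.

Below, $c_0>0$ is sufficiently small in terms of $M$, and the constants $C$ do not depend on $c_0$. If $\|\Sigma-I\|_{\rm rc}\le\gamma\le1/2$, then $\|\Theta-I\|_{\rm rc}\le2\gamma$. So A1 holds for small $\gamma$. Condition A2 holds if $2\gamma\le s\lambda$, or if the graph has degree at most $s$.

*The first term.* Compare $\Sigma=I$ with $\Sigma=(1+c_0/\sqrt{np})I$, as in Cai, Liang and Zhou (2015). The Kullback–Leibler divergence is at most $c_0^2/4$, and $g\ge c_0\sqrt{p/n}/2$.

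*The second term.* We may assume $p\ge4$. Take $b=2$ and $Q^-=\mu^{\otimes2}$. Under $Q^+$, let the two variables have unit variances and correlation $\rho=c_0/\sqrt n$. Then $\chi_1=0$ and $\chi_2^2=(1-\rho^2)^{-n}-1$. Lemma 5 gives ${\rm TV}\le\chi_2\le1/4$. Here $\psi$ is constant under each prior, and $g\ge\lfloor p/4\rfloor c_0^2/n$.

*The third term.* Put $b=\lfloor c_0b_*\rfloor$. If $b$ is bounded, the second term dominates the third. If $p/n$ is bounded, the first term dominates the third, because $pb_*/n^{3/2}\le(p/n)^{3/2}$. So assume that $b$ and $p/n$ both exceed large constants.

Let $r=\lfloor\sqrt b\rfloor$ and $a=c_0/\sqrt{nb}$. Let $U$ be uniform on $\{\pm1\}^{b\times r}$, conditioned on $\|U\|_{\rm op}^2\le Cb$. By (F3) this event has probability at least $1/2$. Put
$$\Delta:=a(UU^T-rI).$$
This matrix has zero diagonal. Its law is invariant under permutations of the variables and under conjugation by diagonal sign matrices. Each row $\Delta_i$ has $\|\Delta_i\|_2^2\le a^2r\|U\|_{\rm op}^2$. Hence
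$$\|\Delta\|_{\rm op}\le Cc_0\sqrt{\frac bn},\qquad\|\Delta_i\|_2^2\le Cc_0^2\frac{\sqrt b}{n},\qquad\|\Delta\|_{\rm rc}\le Cc_0\frac{b^{3/4}}{\sqrt n}\le Cc_0\min\Big\{1,\frac s{\sqrt n}\Big\}. \tag{15}$$

Let $Q^\pm$ be the law of $n$ observations from $\mathcal N(0,I\pm\Delta)$, mixed over $\Delta$. The corresponding priors use $m$ independent blocks $I\pm\Delta$, completed by an identity block and randomly permuted. By (15) they are supported on $\mathcal G(s)$.

*Separation.* Since $\operatorname{tr}\Delta=0$, the difference $\log\det(I+\Delta)-\log\det(I-\Delta)$ is the sum of $\varphi(x)=\log\frac{1+x}{1-x}-2x$ over the eigenvalues of $\Delta$. The function $\varphi$ is odd, and $\frac23x^3\le\varphi(x)\le x^3$ on $[0,1/2]$. All eigenvalues are at least $-ar$, and the $r$ largest have average $a(b-r)$. By Jensen's inequality the sum is at least
$$\tfrac23ra^3(b-r)^3-ba^3r^3\ge\frac{c_0^3\,b^2}{4n^{3/2}} .$$
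Thus $g\ge c_0^3pb/(16n^{3/2})$.

Moreover, $|\log\det(I\pm\Delta)|\le\|\Delta\|_F^2\le Cb^{3/2}/n$. The prior standard deviations are therefore at most $C\sqrt m\,b^{3/2}/n\le Cb\sqrt p/n$. This is at most $g/12$ when $p/n$ is large.

*Indistinguishability.* By sign symmetry, $\chi_1=\chi_2=0$. We claim that for a universal constant $C_1$,
$$\chi_k^2\le C_1^k/b^2\qquad(3\le k\le b). \tag{16}$$
Given (16) and $b\le c_0\sqrt p$, Lemma 5 yields ${\rm TV}(P^+,P^-)\le Cb/\sqrt p\le1/4$, and the theorem follows.

To prove (16), let $D$ and $D'$ be the leading $k\times k$ submatrices of two independent copies of $\Delta$. The inner product of the likelihood ratios for covariances $I+D$ and $I+D'$ is $\det(I-DD')^{-n/2}$. Therefore
$$\chi_k^2=2\,\mathbb E\big[\det(I-DD')^{-n/2}-\det(I+DD')^{-n/2}\big].$$
Put $\xi=n\sum_{i<j}D_{ij}D'_{ij}$ and $\zeta=\frac n2\|DD'\|_F^2$. Since $\|DD'\|_{\rm op}\le1/2$, the logarithmic series shows that $-\frac n2\log\det(I\mp DD')$ differs from $\pm\xi$ by at most $\zeta$. Using $|\sinh x-x-x^3/6|\le x^4e^{|x|}$, we get
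$$\chi_k^2\le4\,\mathbb E\xi+\tfrac23\,\mathbb E\xi^3+4\,\mathbb E\big[(\xi^4+\zeta)e^{|\xi|+\zeta}\big]. \tag{17}$$

By sign symmetry $\mathbb E\xi=0$, and only triangles contribute to $\mathbb E\xi^3$. By exchangeability and (15),
$$|\mathbb E\Delta_{12}\Delta_{23}\Delta_{31}|=\frac{|\mathbb E\operatorname{tr}\Delta^3|}{b(b-1)(b-2)}\le\frac C{b\,n^{3/2}} .$$
So $\mathbb E\xi^3\le n^3k^3(\mathbb E\Delta_{12}\Delta_{23}\Delta_{31})^2\le Ck^3/b^2$.

Khintchine's inequality gives $\|\Delta_{12}\|_{L^8}\le Ca\sqrt r\le Cn^{-1/2}b^{-1/4}$. Hence, using $b\le n$,
$$\|\xi^4\|_{L^2}\le Ck^8/b^2,\qquad\|\zeta\|_{L^2}\le Ck^4/(nb)\le Ck^4/b^2 .$$
By (15) and $b\le n^{2/3}$, we also have the deterministic bound
$$\zeta\le\tfrac n2\|D\|_{\rm op}^2\|D'\|_F^2\le Ckb^{3/2}/n\le Ck .$$

It remains to bound $\mathbb Ee^{2|\xi|}$. We have $2\xi=\sum_{l\le r}v_l^T(naD')v_l$, where $v_l$ consists of the first $k$ entries of column $l$ of $U$. By (15), $\|naD'\|_{\rm op}\le Cc_0^2$ and $r\|naD'\|_F^2\le Ck$. Condition on $D'$, and remove the conditioning on $U$ at the cost of a factor two. Then (F3) gives $\mathbb Ee^{2|\xi|}\le4e^{Ck}$. The Cauchy–Schwarz inequality in (17) now proves (16). ∎

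### 7.2 Proofs for Section 3.2

*Proof of Theorem 3.* We use the following rates for the nodewise Lasso (van de Geer et al., 2014, Theorem 2.4; Janková and van de Geer, 2017, Lemmas 5 and 6 of the arXiv version). If $s\log p/n$ is sufficiently small, then uniformly over $\mathcal G_0(s)$, with probability at least $1-Cp^{-4}$,
$$\max_j\|\hat\Theta_j-\Theta_j\|_1\le Cs\lambda,\qquad\max_j\|\hat\Theta_j-\Theta_j\|_2\le C\sqrt s\,\lambda .$$

Since $\Theta$ is feasible, the symmetric matrix $D=\tilde\Theta-\Theta$ obeys the same bounds with twice the constant. So $\Gamma=D\Sigma$ has $\|\Gamma\|_{\rm op}\le Cs\lambda$ and $\|\Gamma\|_F^2\le Cps\lambda^2$. Stopping the expansion (1) after the quadratic term leaves a remainder of at most
$$C\|\Gamma\|_{\rm op}\|\Gamma\|_F^2\le Cps^2\lambda^3\le Cp/n .$$
The bounds (14) require only bounded eigenvalues, and truncation handles the exceptional event. This proves the upper bound. The first two constructions in the proof of Theorem 2 lie in $\mathcal G_0(1)$, and they give the matching lower bound. ∎

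## Appendix A Concentration results

**(F1)** Let $\hat\Sigma$ be the sample covariance matrix of $m$ observations from $\mathcal N(0,\Sigma)$, where $\|\Sigma\|_{\rm op}\le M$. For fixed $B$ we have $\operatorname{var}\langle\hat\Sigma,B\rangle\le2M^2\|B\|_F^2/m$. With probability at least $1-2e^{-x}$,
$$|\langle\hat\Sigma-\Sigma,B\rangle|\le2M\big(\|B\|_F\sqrt{x/m}+\|B\|_{\rm op}\,x/m\big).$$
This is the standard bound for Gaussian quadratic forms (Boucheron, Lugosi and Massart, 2013, Example 2.12).

**(F2)** Let $Z$ be a $p\times p$ matrix with independent centred entries bounded by $h$. Suppose that the variances sum to at most $v$ in every row and column. Then
$$\mathbb P(\|Z\|_{\rm op}\ge t)\le2p\exp\Big(-\frac{t^2/2}{v+ht/3}\Big)$$
(Tropp, 2012, Theorem 1.6).

**(F3)** There are universal constants $C,c>0$ with the following properties. A uniform random sign matrix $U$ of size $b\times r$, with $r\le b$, satisfies $\mathbb P(\|U\|_{\rm op}^2\le Cb)\ge1/2$. If $v$ is a uniform random sign vector and $B$ has zero diagonal and $\|B\|_{\rm op}\le c$, then $\mathbb E\exp(v^TBv)\le\exp(C\|B\|_F^2)$. See Vershynin (2018), Theorem 4.4.5 and Sections 6.1–6.2.

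**(F4)** Let $Z_1,\dots,Z_k$ be independent centred random matrices with $\operatorname{var}\langle Z_i,B\rangle\le v\|B\|_F^2$ for all $B$. Then any $k$-linear form in $Z_1,\dots,Z_k$ has second moment at most $v^k$ times the sum of its squared coefficients. This holds because the covariance operator of $Z_1\otimes\dots\otimes Z_k$ is the tensor product of the individual covariance operators.
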